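# Deciding the commuting conversions of disjunction in dependent type theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that definitional equality is decidable in Martin-Löf's type theory when disjunction has its full equational theory: case analysis commutes with every proof constructor and satisfies the η-law. The theory has dependent products and sums with their η-laws, natural numbers, identity types and a cumulative hierarchy of universes, and case analysis may compute types. The corresponding result for simple types dates from 1995. To our knowledge, the dependent case was open. The algorithm evaluates terms with an oracle that answers their case analyses, and represents functions by truth tables. Its completeness is proved in an existentially closed context. As an application, the commutations of disjunction with introduction rules, proposed by Díaz-Caro and Dowek, and the usual commutations with elimination rules can be included together in the conversion relation of a proof checker.

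## 1. Introduction

In Natural Deduction, a case analysis can be placed at many heights in a derivation. If a proof $w$ uses its conclusion, the analysis can be made inside or outside $w$:

$$(\delta_\vee(t,[x]u,[y]v)/z)\,w\ \equiv\ \delta_\vee(t,[x](u/z)w,[y](v/z)w).\tag{1}$$

Moreover, an analysis that only rebuilds its argument can be omitted:

$$\delta_\vee(t,[x]\mathit{inl}(x),[y]\mathit{inr}(y))\ \equiv\ t.\tag{2}$$

Prawitz [Pra65] orients the instances of (1) in which $w$ is an elimination. Díaz-Caro and Dowek [DD25] move the analysis through the introductions instead, with the help of a new introduction rule $\mathit{inlr}$. Each such rewrite system selects and orients some consequences of (1) and (2). The question behind all of them is whether we can recognize when two proofs are related by these equations.

For propositional logic the answer is positive [Gha95]. In dependent type theory the question is more pressing: propositions contain proofs, so a proof checker has to answer it. For instance, (1) and (2) imply $f(f(f\,x))\equiv f\,x$ for every $f:\mathbb B\to\mathbb B$. A checker must then accept a proof of $C(f(f(f\,x)))$ as a proof of $C(f\,x)$.

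We show that the answer remains positive.

**Main theorem** (Theorem 4.7). *In Martin-Löf's type theory with extensional case analysis, defined in Section 2, it is decidable whether two terms of the same type are definitionally equal.*

Two difficulties separate this result from the propositional one.

First, a type may be computed by cases. A branch is then well typed only under the assumption that selects it, and evaluation is safe only if equal tests receive equal answers. But the equality of two tests is an instance of the problem to be decided. We break this circle with an *oracle* defined on untyped syntactic codes. The code of a function is a truth table, which is finite by compactness.

Second, a test made under a binder may be independent of the bound variable only up to conversion. In

$$F(\lambda x{:}\mathbb N.\ g(\delta(h\,x,0,0))),$$

where $\delta$ is the conditional and $g,h:\mathbb N\to\mathbb B$, the Boolean $g(\delta(h\,x,0,0))$ is equal to $g\,0$. The propositional algorithms move such a test out of the binder. With dependent types, the moved term has to be typed without $x$ and without the assumptions made about $x$. This is a strengthening property, and strengthening is normally a consequence of the algorithm whose correctness is being proved. Our proof never moves a test. It works in an infinite context that already contains a copy of each of its consistent finite extensions. Strengthening comes out as a corollary.

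We first present the calculus (Section 2). We then define the algorithm and prove that it terminates and is sound (Section 3), and that it is complete (Section 4). Finally, we return to commuting cuts (Section 5).

### Related work

For simple types, decidability is due to Ghani [Gha95]. Other proofs use normalization by evaluation [ADHS01, BDF04] or rewriting [Lin07], and Scherer [Sch17] includes the η-law of the empty type. Contexts that record the outcome of tests appear in [DS00, ADHS01], and tabulation of functions over the Booleans in [AU04]. Commuting conversions for simple types have recently been revisited in connection with interpolation [LS26].

For dependent types, recording tests in the context is Altenkirch's *smart case* [Alt11]. Maillard [Mai24] proposed to treat extensional Booleans by normalization by evaluation. We know of no correctness proof for a decision procedure in this setting. Splitting rules have been handled for restricted classes of tests: the values of one generic function at numerals [CM16], and the cofibrations of cubical type theory [SA21]. Here every Boolean term may be tested.

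Several of our tools are standard. The model of Section 3.2 follows [All87, ACD07, AÖV18]. The model of Appendix A adapts Coquand's canonicity argument [Coq19], with default elements as in [PT18]. The existentially closed context is a Henkin–Robinson construction. The realization relation of Section 4.3 is in the spirit of Friedman's completeness proof [Fri75] and of its extension to sums [DS00].

## 2. The calculus

### 2.1. Proof-terms

We take the Booleans as primitive, and define disjunction from them in Section 5. The terms are

$$t::=x\mid c\mid \Pi x{:}t.\,t\mid\lambda x{:}t.\,t\mid t\,t\mid\Sigma x{:}t.\,t\mid\langle t,t\rangle\mid t.1\mid t.2\mid\mathsf{refl}\mid\delta(t,t,t).$$

The constants $c$, with their types, are

$$\begin{aligned}
&U_i:U_{i+1}\qquad \top,\bot,\mathbb B,\mathbb N:U_0\qquad \star:\top\qquad \mathsf t,\mathsf f:\mathbb B\qquad 0:\mathbb N\qquad S:\mathbb N\to\mathbb N\\
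&E_i:\Pi X{:}U_i.\ \bot\to X\qquad\qquad I_i:\Pi X{:}U_i.\ X\to X\to U_i\\
&R_i:\Pi C{:}(\mathbb N\to U_i).\ C\,0\to(\Pi n{:}\mathbb N.\ C\,n\to C(S\,n))\to\Pi n{:}\mathbb N.\ C\,n\\
&J_{ij}:\Pi X{:}U_i.\,\Pi x{:}X.\,\Pi C{:}(\Pi y{:}X.\ I_iX\,x\,y\to U_j).\ C\,x\,\mathsf{refl}\to\Pi y{:}X.\,\Pi p{:}I_iX\,x\,y.\ C\,y\,p.
\end{aligned}$$

The letter $Q$ ranges over $\Pi,\Sigma$, and $\epsilon$ over $\mathsf t,\mathsf f$. We write $(u/x)t$ for substitution. The *contractions* are

$$\begin{gathered}
(\lambda x{:}A.t)\,u\to(u/x)t\qquad\langle t_1,t_2\rangle.k\to t_k\qquad J\,X\,x\,C\,d\,y\,\mathsf{refl}\to d\\
R\,C\,a\,f\,0\to a\qquad R\,C\,a\,f\,(S\,n)\to f\,n\,(R\,C\,a\,f\,n)
\end{gathered}\tag{3}$$

and $\delta(\epsilon,t_{\mathsf t},t_{\mathsf f})\to t_\epsilon$.

A *context* is a list of *declarations* $x:A$ and *constraints* $b=\epsilon$. The preceding entries must prove $A:U_i$ for some $i$, or $b:\mathbb B$, respectively. The judgements $\mathcal J$ are $t:A$ and $t\equiv u:A$, and all their free variables must be declared. The first group of rules is the usual one.

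- A variable has its declared type and a constant has its listed type. Except for $U_i$, the rule for a constant has the premise that this type is well formed.
- If $A:U_i$ and, under $x:A$, $B:U_i$, then $Qx{:}A.B:U_i$. With these two premises we have the usual rules for abstraction, application, pairs and projections. If $A:U_i$ and $a:A$, then $\mathsf{refl}:I_iA\,a\,a$.
- A judgement at type $A$ holds at type $A'$ if $A\equiv A':U_i$. A judgement at type $U_i$ holds at type $U_{i+1}$.
- The relation $\equiv$ is an equivalence on the terms of each type, compatible with $\Pi$, $\Sigma$, application and projections.
- Each contraction in (3) is an equation when its components have the required types. For $J$, this is required with $y$ being $x$.
- (Extensionality) Two functions are equal if they are equal on a fresh variable. Two terms of a $\Sigma$-type are equal if their projections are. Any two terms of type $\top$ are equal.

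The second group governs the Booleans:

$$\frac{(b=\epsilon)\in\Gamma}{\Gamma\vdash b\equiv\epsilon:\mathbb B}\qquad
\frac{\Gamma\vdash b\equiv\epsilon:\mathbb B\quad\ \Gamma\vdash t_\epsilon:C}{\Gamma\vdash\delta(b,t_{\mathsf t},t_{\mathsf f}):C}\qquad
\frac{\Gamma\vdash b\equiv\epsilon:\mathbb B\quad\ \Gamma\vdash t_\epsilon:C}{\Gamma\vdash\delta(b,t_{\mathsf t},t_{\mathsf f})\equiv t_\epsilon:C}$$

$$\frac{\Gamma\vdash b:\mathbb B\quad\ \Gamma,b=\mathsf t\vdash\mathcal J\quad\ \Gamma,b=\mathsf f\vdash\mathcal J}{\Gamma\vdash\mathcal J}\ \text{split}\qquad\qquad
\frac{\Gamma\vdash\mathsf t\equiv\mathsf f:\mathbb B}{\Gamma\vdash\mathcal J}\ \text{absurd}$$

The usual dependent elimination rule for $\mathbb B$, at every universe level, follows by split. So do the equations $\delta(b,\mathsf t,\mathsf f)\equiv b$ and $\delta(b,t,t)\equiv t$. All the rules are valid in the set-theoretic model, where a constraint selects a subset of the environments.

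### 2.2. Properties

The following properties are proved by the usual inductions.

- *Weakening.* A judgement of $\Gamma$ holds in every context containing the entries of $\Gamma$.
- *Substitution.* Judgements are preserved by substitutions that respect the declarations and make the constraints derivable.
- *Regularity.* Both sides of an equation have its type, and the type of a judgement belongs to a universe.
- *Functionality.* Equal substitutions, applied to a typed term, give equal terms.

For the rule split, regularity takes the larger of two levels. Functionality splits on $\sigma b$, which is equal to $\sigma' b$.

#### 2.2.1. Points

**Definition 2.1 (Theory, point).** A *theory* is a set $P$ of constraints and of declarations of distinct variables, such that each finite subset of $P$ lies in a context included in $P$. We require that infinitely many variables remain undeclared. We write $P\vdash\mathcal J$ if $\Gamma\vdash\mathcal J$ for some context $\Gamma\subseteq P$.

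The theory is *consistent* if $P\nvdash\mathsf t\equiv\mathsf f:\mathbb B$. It is a *point* if it is consistent and contains $b=\mathsf t$ or $b=\mathsf f$ whenever $P\vdash b:\mathbb B$.

By weakening, the rules hold with theories in place of contexts. At a point, each Boolean has exactly one truth value, and it has the same value at every larger point.

**Lemma 2.2 (Existence of points).** *Let the variables of $\mathcal J$ be declared in $P$. If $P\nvdash\mathcal J$, there is a point $P'\supseteq P$, with the same declarations, such that $P'\nvdash\mathcal J$.*

*Proof.* Among the extensions of $P$ by constraints that do not prove $\mathcal J$, take a maximal one. It is consistent by the rule absurd. If it contained neither constraint on a Boolean $b$, both extensions would prove $\mathcal J$, and so would $P'$ by split. ∎

#### 2.2.2. Injectivity and inversion

Fix a point $P$. Let $\simeq$ be the equivalence relation generated by the equations $P\vdash A\equiv A':U_i$, for all $i$. Let $\preceq$ be the preorder generated by $\simeq$ and $U_i\preceq U_{i+1}$. A judgement at type $C$ holds at type $A$ whenever $C\preceq A$.

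**Proposition 2.3 (Injectivity).** *At a point:*

1. *If $Qx{:}A.B\simeq Qx{:}A'.B'$, then $A\simeq A'$, and $(a/x)B\simeq(a/x)B'$ for every $a:A$.*
2. *If $I_iX\,a\,b\simeq I_jX'a'b'$ and $a\equiv b:X$, then $a'\equiv b':X'$.*
3. *$U_i$ is not equivalent to another universe, nor to a $\Pi$-, $\Sigma$- or identity type.*

The proof is in Appendix A. By item 3, $U_j\preceq U_i$ implies $j\le i$. Also, $C\preceq A$ implies $C\simeq A$ as soon as one of the two is equivalent to a $\Pi$-, $\Sigma$- or identity type.

A type $C$ of a term is *principal* if $C\preceq A$ for each of its types $A$.

**Lemma 2.4 (Inversion).** *At a point:*

1. *If $t:A$, then the typing rule for the main symbol of $t$ applies, with a conclusion $t:C$ such that $C\preceq A$. In particular, the declared types of variables and constants are principal.*
2. *Let $C$ be a principal type of $s$. If $C\simeq\Pi x{:}A.B$ and $s\,a$ is typed, then $a:A$, and $(a/x)B$ is principal for $s\,a$. If $C\simeq\Sigma x{:}A.B$, then $A$ is principal for $s.1$ and $(s.1/x)B$ is principal for $s.2$.*

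*Proof.* Item 1 is by induction on a derivation whose context is included in $P$. For split, one of the two branches has its context included in $P$. The rule absurd cannot occur, since $P$ is consistent.

For item 2, let $s\,a:D$. By item 1, $s:\Pi x{:}A'.B'$ and $a:A'$, with $(a/x)B'\preceq D$. Then $\Pi x{:}A.B\simeq\Pi x{:}A'.B'$, and we conclude by injectivity. Projections are treated in the same way. ∎

#### 2.2.3. Subject reduction

*Neutral terms* and *evaluation contexts* are

$$\begin{aligned}
n&::=x\mid E_i\mid n\,t\mid n.k\mid R\,C\,a\,f\,n\mid J\,X\,x\,C\,d\,y\,n,\\
\mathcal E&::=[\,]\mid\mathcal E\,t\mid\mathcal E.k\mid R\,C\,a\,f\,\mathcal E\mid J\,X\,x\,C\,d\,y\,\mathcal E\mid\delta(\mathcal E,t,u).
\end{aligned}$$

A *step* is either a contraction in an evaluation context, or a *test*

$$\mathcal E[\delta(n,t,u)]\to\mathcal E[\delta(\epsilon,t,u)],$$

where $n$ is neutral and $\epsilon$ is the *answer* given for $n$. Once the answers are fixed, at most one step applies to a term. A term *evaluates* to $v$ if finitely many steps lead to $v$, and $v$ calls for neither a contraction nor a test. In evaluation *at a point*, the answer for $n$ is its truth value.

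**Proposition 2.5 (Subject reduction).** *Let $P$ be a point and $P\vdash t:A$. If $t$ calls for a test on $n$, then $P\vdash n:\mathbb B$. If $t\to t'$ at $P$, then $P\vdash t\equiv t':A$.*

*Proof.* By induction on $\mathcal E$, using inversion and compatibility. For $\delta(b,t_{\mathsf t},t_{\mathsf f})$, inversion gives $b\equiv\epsilon:\mathbb B$ and types $t_\epsilon$. Replacing $b$ by an equal Boolean therefore gives a term that is again equal to $t_\epsilon$. This also covers tests and the contraction of $\delta$.

For the contractions (3), inversion and injectivity show that the components have the required types. In the case of $J$, the last argument satisfies $\mathsf{refl}:I_iX\,x\,y$. Inversion and Proposition 2.3(2) give $x\equiv y:X$, so we may first replace $y$ by $x$. ∎

## 3. The algorithm

### 3.1. Codes and oracles

From now on, each free variable carries a type. We write $z^C$, where $C$ is again an annotated term, and call $z$ the *name* of the variable. The names occurring in $C$ count as occurring in $z^C$. Two occurrences of a name may carry different annotations.

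An *item* is a pair $(t,A)$, or a pair $(n,\circ)$ with $n$ neutral. The symbol $\circ$ indicates that $n$ is to be described, not tested.

A *spine* is a variable or a constant followed by arguments and projections. Every neutral term is a spine. The *skeleton* of a spine is obtained by erasing the annotation of its head and replacing its arguments by blanks. Its *inferred type* and its *children* are computed from left to right.

- The head has its annotation, or its listed type, and no children.
- If the inferred type of $s$ evaluates to $\Pi x{:}A.B$, then $s\,a$ has the inferred type $(a/x)B$ and the additional child $(a,A)$.
- If it evaluates to $\Sigma x{:}A.B$, then $s.1$ and $s.2$ have the inferred types $A$ and $(s.1/x)B$, and no additional child.

**Definition 3.1 (Unfolding).** Given a way to answer tests, an item may *unfold* to a *label* and *children*. The item $(n,\circ)$ unfolds to the skeleton and the children of $n$. For $(t,A)$, we proceed according to the value of $A$.

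1. For $\Pi x{:}A_1.B$, the label is $\lambda$ and the *domain* is $A_1$. For each name $z$ not occurring in the item, the *child at $z$* is $(t\,z^{A_1},(z^{A_1}/x)B)$.
2. For $\Sigma x{:}A_1.B$, the label is $\langle\,\rangle$ and the children are $(t.1,A_1)$ and $(t.2,(t.1/x)B)$.
3. For $\top$, the label is $\top$.
4. For $\mathbb B$, the label is the truth value to which $\delta(t,\mathsf t,\mathsf f)$ evaluates.
5. Otherwise we evaluate $t$.
   - The value $\mathsf{refl}$ gives the label $\mathsf{refl}$.
   - A spine gives its skeleton and its children.
   - If the value is $Qx{:}A_1.B$ and $A$ evaluates to $U_i$, the label is $(Q,i)$ and the children are $(A_1,U_i)$ and $(\lambda x{:}A_1.B,\ A_1\to U_i)$.

In all other cases the item does not unfold. Labels from different clauses are distinct.

**Definition 3.2 (Code, oracle).** A *code* is one of the following finite objects.

- An expression $\ell(K_1,\dots,K_r)$, where $\ell\neq\lambda$ is a label and the $K_j$ are codes.
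- A *table* $\lambda[z]T$. Here $D$ is a finite set of codes in which $z$ is free, and $T$ is a map from $\{\mathsf t,\mathsf f\}^D$ to codes that depends on each of its coordinates. The name $z$ is bound, and tables are identified up to its renaming. The label of a table is $\lambda$.

The *depth* of a code is one more than the largest depth of its immediate subcodes, counting both the coordinates and the values of a table. An *oracle* is a function $\omega$ from codes to $\{\mathsf t,\mathsf f\}$. We write $\omega'\sim_z\omega$ if the two oracles agree on the codes in which $z$ is not free.

A function on $\{\omega'\mid\omega'\sim_z\omega\}$ that takes codes as values and depends on finitely many coordinates has exactly one table.

**Definition 3.3 (Code of an item).** Evaluation under $\omega$ and the partial function $\mathrm{code}_\omega$ are defined by simultaneous induction, for all $\omega$.

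- The answer for $n$ is $\omega(\mathrm{code}_\omega(n,\circ))$.
- If $\alpha$ unfolds to $\ell\ne\lambda$ with children $\alpha_1,\dots,\alpha_r$, its code is $\ell(\mathrm{code}_\omega\alpha_1,\dots,\mathrm{code}_\omega\alpha_r)$.
- If $\alpha$ unfolds to $\lambda$, let $\alpha_z$ be its child at some $z$. If $\mathrm{code}_{\omega'}\alpha_z$ is defined for every $\omega'\sim_z\omega$, the code of $\alpha$ is the table of the function $\omega'\mapsto\mathrm{code}_{\omega'}\alpha_z$.

We count each step as an inference, so the height of a derivation bounds the lengths of its evaluations.

**Lemma 3.4 (Finiteness).**

1. *Codes and values are equivariant under permutations of names, applied also to the oracle. They contain only free names of the input, and they depend only on the values of $\omega$ at codes over these names. In particular, the choice of $z$ affects neither the code nor the height.*
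2. *If a code or a value is defined under $\omega$, there are a finite set $D$ and a number $h$ such that the same result is derivable, with height at most $h$, under every oracle agreeing with $\omega$ on $D$. The table in the last clause of Definition 3.3 always exists.*
3. *Codes are computed by an algorithm that consults $\omega$ and halts whenever the code is defined.*

*Proof.* By induction on derivations. Item 1 is immediate. For items 2 and 3, only the last clause needs an argument.

Each $\omega'\sim_z\omega$ has, by induction, a finite set $D_{\omega'}$ and a height bound. These oracles form a compact space, so finitely many of the corresponding cylinders cover it. Take the union of their sets and the maximum of their bounds. This proves that the table exists. It is unchanged under any oracle that agrees with $\omega$ on this union and on the codes consulted during the unfolding.

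To compute the table, run the algorithm on $\alpha_z$. Pass the questions not containing $z$ to $\omega$, and explore both answers to each new question containing $z$. The resulting binary tree is finite by König's lemma. Then delete the coordinates on which the result does not depend. ∎

### 3.2. Termination and soundness

A *world* $w=(Z,\omega)$ consists of a finite set of names and an oracle. We write $(Z,\omega)\le(Z',\omega')$ if $Z\subseteq Z'$ and the oracles agree on the codes over $Z$. At $w$, we consider the terms with names in $Z$. By Lemma 3.4, their values and codes are the same at all larger worlds.

Two neutral terms *agree* if $(n,\circ)$ and $(m,\circ)$ have the same code. Let $\mathrm{Ne}_w$ be the set of pairs of terms that evaluate to agreeing neutral terms.

**Definition 3.5 (Interpretation).** By induction on $i$, we define inductively a relation $A\approx_{i,w}A'$, together with a relation $[\![A]\!]_w$. It holds when the values of $A$ and $A'$ are as follows.

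1. Both are $U_j$, with $j<i$. Then $[\![A]\!]_w$ is $\approx_{j,w}$.
2. Both are $\top$. Then $[\![A]\!]_w$ contains all pairs.
3. Both are $\mathbb B$. Then $[\![A]\!]_w$ relates $t$ and $u$ when $\delta(t,\mathsf t,\mathsf f)$ and $\delta(u,\mathsf t,\mathsf f)$ evaluate to the same truth value.
4. Both are $\bot$, or they are agreeing neutral terms. Then $[\![A]\!]_w=\mathrm{Ne}_w$.
5. Both are $\mathbb N$. Then $[\![A]\!]_w$ is the least relation containing $\mathrm{Ne}_w$, the pairs evaluating to $(0,0)$, and the pairs evaluating to $(S\,t,S\,u)$ with $t,u$ related.
6. They are $I_jX\,a\,b$ and $I_jX'a'b'$, with $X\approx_{i,w}X'$ and $(a,a'),(b,b')\in[\![X]\!]_w$. Then $[\![A]\!]_w$ consists of $\mathrm{Ne}_w$ and, if $(a,b)\in[\![X]\!]_w$, of the pairs evaluating to $(\mathsf{refl},\mathsf{refl})$.
7. They are $Qx{:}A_1.B$ and $Qx{:}A_1'.B'$. At every $w'\ge w$ we have $A_1\approx_{i,w'}A_1'$, and $(a/x)B\approx_{i,w'}(a'/x)B'$ for all $(a,a')\in[\![A_1]\!]_{w'}$.
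   - For $\Pi$, $[\![A]\!]_w$ relates $t$ and $u$ when $(t\,a,u\,a')\in[\![(a/x)B]\!]_{w'}$ for all such $w',a,a'$.
   - For $\Sigma$, it relates them when $(t.1,u.1)\in[\![A_1]\!]_w$ and $(t.2,u.2)\in[\![(t.1/x)B]\!]_w$.

We write $\approx_w$ for the union of the relations $\approx_{i,w}$.

The usual facts follow by induction on this definition, because evaluation is deterministic and stable along $\le$.

- The relation $[\![A]\!]_w$ depends only on $A$ and $w$, and $A\approx_wA'$ implies $[\![A]\!]_w=[\![A']\!]_w$.
- All these relations are symmetric and transitive. They grow with $w$, and $\approx_{i,w}$ grows with $i$.
- They are invariant under making or undoing a step on either side.

**Lemma 3.6 (Reification and reflection).** *Let $C\approx_wA\approx_wC'$.*

1. *If $(t,u)\in[\![A]\!]_w$, then $(t,C)$ and $(u,C')$ have the same code.*
2. *If $n$ and $m$ agree and have the inferred types $C$ and $C'$, then $(n,m)\in[\![A]\!]_w$.*
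3. *For every $k$, the items $(C,U_k)$ and $(C',U_k)$ have the same code.*

*Proof.* By induction on $i$ and on a derivation of $A\approx_{i,w}A''$, for all $C$ and $C'$. The values of $C$ and $C'$ fall under the same clause as that of $A$, with related components.

*Function types.* Let $C$ and $C'$ evaluate to $\Pi x{:}C_1.D$ and $\Pi x{:}C_1'.D'$. Choose $z\notin Z$ and any $\omega'\sim_z\omega$. The world $w'=(Z\cup\{z\},\omega')$ is above $w$.

By item 2 for the domain, $z^{C_1}$ and $z^{C_1'}$ are related at $w'$. Hence so are $t\,z^{C_1}$ and $u\,z^{C'_1}$, and so are their types. By item 1 for the codomain, the two children at $z$ have the same code under $\omega'$. As $\omega'$ was arbitrary, the two tables are equal. This proves item 1.

For item 2, let $a$ and $a'$ be related at a world above $w$. By item 1, $(a,C_1)$ and $(a',C_1')$ have the same code. Thus $n\,a$ and $m\,a'$ agree, with inferred types $(a/x)D$ and $(a'/x)D'$. They are related by item 2 for the codomain.

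For item 3, the first children have the same code by induction. For the second children, repeat the argument for item 1, using item 3 for the codomain.

*Pair types.* Item 1 follows componentwise. For item 2, the induction hypothesis relates $n.1$ and $m.1$, and then $n.2$ and $m.2$. Item 3 is as for function types.

*Other types.* Item 1 is item 3 at a lower level for universes, and is an inner induction for $\mathbb N$. It is immediate in the remaining cases. Item 2 holds at $\mathbb B$ because agreeing terms receive the same answer, and elsewhere by definition. Item 3 follows from the induction hypothesis for identity types, and is immediate otherwise. ∎

Two substitutions $\sigma,\sigma'$ for $\Gamma$ are *related* at $w$ if:

- for each declaration $x:A$, we have $\sigma A\approx_w\sigma'A$ and $(\sigma x,\sigma'x)\in[\![\sigma A]\!]_w$;
- for each constraint $b=\epsilon$, both $\sigma b$ and $\sigma'b$ are related to $\epsilon$ in $[\![\mathbb B]\!]_w$.

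**Proposition 3.7 (Adequacy).** *Let $\Gamma\vdash t\equiv u:A$, and let $\sigma,\sigma'$ be related at $w$. Then $\sigma A\approx_w\sigma'A$ and $(\sigma t,\sigma'u)\in[\![\sigma A]\!]_w$. The same holds for $\Gamma\vdash t:A$, with $u=t$.*

*Proof.* By induction on the derivation. Variables, type formers, constructors, applications, projections, compatibility and extensionality follow from Definition 3.5. For abstractions, pairs and the contractions we also use invariance under steps. Symmetry, transitivity and conversion follow from the facts listed after the definition. The eliminators and the Boolean rules remain.

The constant $E_i$ is neutral, so Lemma 3.6(2) applies to it.

For $R$, take related arguments and argue by induction on the relation between the last two. If they evaluate to $0$ or to successors, both terms contract, and we use the hypotheses on $a$ and $f$ and the inner induction.

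If they evaluate to agreeing neutral terms $n$ and $n'$, the two terms evaluate to the neutral terms $R\,C\,a\,f\,n$ and $R\,C'a'f'n'$. Along these spines, the inferred types are related and the corresponding children have the same code, by Lemma 3.6(1). So the spines agree, and Lemma 3.6(2) relates them.

For $J$, the neutral case is the same. If the last arguments evaluate to $\mathsf{refl}$, clause 6 says that $x$ and $y$ are related. Hence $C\,x\,\mathsf{refl}\approx_wC\,y\,p$, and both terms contract to related terms.

The rule that uses a constraint holds by the definition of related substitutions. If $\sigma b$ is related to $\epsilon$, then steps lead from $\sigma(\delta(b,t_{\mathsf t},t_{\mathsf f}))$ to $\sigma t_\epsilon$, and likewise for $\sigma'$. This gives the two rules for $\delta$.

For split, the induction hypothesis relates $\sigma b$ and $\sigma'b$. They therefore have a common truth value $\epsilon$, and $\sigma,\sigma'$ are related for $\Gamma,b=\epsilon$. For absurd, there are no related substitutions, since $\mathsf t$ and $\mathsf f$ are not related. ∎

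Given $\Gamma$, let $\bar t$ be obtained from $t$ by replacing each variable $x$, declared as $x:A$, with $x^{\bar A}$. An oracle *satisfies* $\Gamma$ if $\mathrm{code}_\omega(\bar b,\mathbb B)=\epsilon$ for every constraint $b=\epsilon$ of $\Gamma$.

**Theorem 3.8 (Termination and soundness).** *Let $\omega$ satisfy $\Gamma$. If $\Gamma\vdash t:A$, then $\mathrm{code}_\omega(\bar t,\bar A)$ is defined. If $\Gamma\vdash t\equiv u:A$, then $\mathrm{code}_\omega(\bar t,\bar A)=\mathrm{code}_\omega(\bar u,\bar A)$.*

*Proof.* By induction on $\Gamma$, the substitution $x\mapsto\bar x$ is related to itself. For a declaration, use Proposition 3.7 and Lemma 3.6(2). For a constraint, use the hypothesis on $\omega$. Conclude by Proposition 3.7 and Lemma 3.6(1). ∎

## 4. Completeness

### 4.1. Separating two terms

An item $(t,A)$ is *typed* at a point $P$ if two conditions hold. Each variable $z^C$ in it, including those inside annotations, is declared in $P$ with a type equivalent to $C$. And $P\vdash t:A$, once annotations are erased. For $(n,\circ)$ we require $P\vdash n:\mathbb B$.

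Two typed items are *comparable* if their types are equivalent, or are both $\circ$. They are *equal* if moreover their terms are equal at that type, where $\circ$ stands for $\mathbb B$.

**Lemma 4.1 (Typed unfolding).** *Let $\alpha$ be typed at a point $P$.*

1. *Every term evaluated while unfolding $\alpha$ at $P$ is typed, and so are the children of $\alpha$. For the child at $z$, we assume that $z$ is declared with a type equivalent to the domain.*
2. *Suppose that $\alpha$ and $\beta$ are comparable and unequal, and unfold at $P$ with the same label $\ell$. If $\ell\ne\lambda$, two corresponding children are comparable and unequal at $P$. If $\ell=\lambda$ and $z$ is not declared in $P$, the children at $z$ are comparable and unequal at some point $P'\supseteq P$ that declares $z$ with the domain of $\alpha$.*

*Proof.* (1) Terms and types are equal to their values by Proposition 2.5. This settles clauses 1–4 of Definition 3.1. Along a spine, Lemma 2.4 shows that each inferred type is principal and that each child is typed. For a value $Qx{:}A_1.B$, inversion types $A_1$ and $B$ in some $U_j\preceq U_i$, and hence in $U_i$.

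(2) Let $\ell=\lambda$, and let $t,u$ be the terms of the two items. By extensionality, $P\cup\{z:A_1\}$ does not prove $t\,z\equiv u\,z$. Lemma 2.2 provides $P'$, and injectivity at $P'$ makes the children comparable.

Let $\ell\neq\lambda$, and suppose that all comparable pairs of corresponding children are equal. We show that $\alpha$ and $\beta$ are equal.

- For the labels $\top$, $\mathsf t$, $\mathsf f$ and $\mathsf{refl}$, this is immediate.
- For $\langle\,\rangle$, injectivity makes the first children comparable, hence equal. The second are then comparable, hence equal. Extensionality concludes.
- For $(Q,i)$, the same reasoning shows that the domains and the families are equal. Compatibility concludes.
- For a skeleton, the two heads are equal and have equivalent inferred types. If two prefixes have this property, injectivity makes the next arguments comparable, hence equal, and the longer prefixes have the property again. The same holds for a projection. The last inferred type is principal, so the two spines are equal at the type of the items. ∎

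An item unfolds *within $h$ steps* if it unfolds and each evaluation involved takes at most $h$ steps. Two items *$h$-match* if both unfold within $h$ steps, with the same label.

**Definition 4.2 (Separating path).** An *$h$-separating path* for $(\alpha,\beta)$ at $P$ is a sequence $(\alpha_0,\beta_0),\dots,(\alpha_k,\beta_k)$ of pairs of items typed at $P$, starting from $(\alpha,\beta)$, such that:

- for $j<k$, the items $\alpha_j$ and $\beta_j$ $h$-match, and $\alpha_{j+1},\beta_{j+1}$ are corresponding children;
- at a label $\lambda$, the children are taken at a common name, declared in $P$ with a type equivalent to both domains; these *binding names* are pairwise distinct and do not occur in $\alpha$ or $\beta$;
- either $k=h$, or $\alpha_k$ and $\beta_k$ do not $h$-match.

**Lemma 4.3 (Separation).** *Let $\alpha,\beta$ be comparable and unequal at $P$, and let $h\in\mathbb N$. There are a context $\Delta$ and a sequence of pairs such that:*

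- *$P\cup\Delta$ is a consistent theory;*
- *the sequence is an $h$-separating path for $(\alpha,\beta)$ at every point containing $\Delta$;*
- *its binding names are not declared in $P$.*

*Proof.* Apply Lemma 4.1(2) repeatedly, enlarging the point at each label $\lambda$. Stop after $h$ applications, or when the current items do not $h$-match. An unfolding at a point is the same at every larger point, so we obtain a separating path at the last point $P'$.

This fact depends on finitely many judgements of $P'$. These are the typing of the items, the equivalences between domains and declared types, and the answers to the tests met in the first $h+1$ steps of finitely many evaluations. Each of these tests is on a typed Boolean, by Lemma 4.1(1) and Proposition 2.5. Take a context $\Delta\subseteq P'$ that proves them all. ∎

No termination property of evaluation at points has been used here. The bound $h$ will come from Theorem 3.8.

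### 4.2. Existentially closed points

**Lemma 4.4 (Existential closure).** *Every consistent context is contained in a point $M$ with the following property. Let $\Delta$ be a context such that $M\cup\Delta$ is a consistent theory, and let $Z$ be a finite set of names. Then the variables declared in $\Delta$ but not in $M$ can be renamed injectively, avoiding $Z$ and the other variables of $\Delta$, so that $\Delta$ becomes a subset of $M$.*

*Proof.* Enumerate the finite lists $\Theta_0,\Theta_1,\dots$ of raw declarations and constraints, each list occurring infinitely often. Let $\Gamma_0$ be the given context. At stage $k$, rename the variables declared in $\Theta_k$ to new names, taken from a fixed infinite and co-infinite set. Append the result to $\Gamma_k$ if this gives a consistent context, and otherwise leave $\Gamma_k$ unchanged. The union $M$ is a consistent theory.

Given $\Delta$, let $\Theta$ list its entries that are not in $M$. For all large $k$, the list $\Gamma_k,\Theta$ is a context, by weakening. It is consistent, being included in $M\cup\Delta$. So a renamed copy of $\Theta$ is appended at infinitely many stages, with new names each time. One of these copies avoids the required names.

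Finally, let $M\vdash b:\mathbb B$. By split, one of the two constraints on $b$ is consistent with $M$. It declares no variable, so it belongs to $M$. Thus $M$ is a point. ∎

### 4.3. The oracle of a point

Fix such a point $M$. We define an oracle $\omega_M$ and a relation between items typed at $M$ and codes, by simultaneous recursion on the depth of codes.

An item $\alpha$ *$h$-realizes* $K$ if it unfolds at $M$ within $h$ steps, with the label of $K$, and the following holds.

- If $K=\ell(K_1,\dots,K_r)$, the children of $\alpha$ $h$-realize $K_1,\dots,K_r$.
- If $K$ is a table, consider any name $z$ that is declared in $M$ with a type equivalent to the domain, and that occurs neither in $\alpha$ nor freely in $K$. Write $K=\lambda[z]T$. The child of $\alpha$ at $z$ must $h$-realize the value of $T$ at the coordinates given by $\omega_M$.

We set $\omega_M(K)=\mathsf t$ if, for some $h$, an item $(n,\circ)$ $h$-realizes $K$ and $n$ has the truth value $\mathsf t$ at $M$. Otherwise $\omega_M(K)=\mathsf f$.

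The recursion is well founded, because the coordinates and the values of a table have smaller depth than the table.

**Lemma 4.5 (Uniqueness).** *Let $\alpha$ and $\beta$ $h$-realize $K$, and let $h'$ be larger than $h$ and than the depth of $K$.*

1. *There is no $h'$-separating path for $(\alpha,\beta)$ at $M$ whose binding names avoid the free names of $K$.*
2. *If $\alpha$ and $\beta$ are comparable, they are equal at $M$.*

*Proof.* (1) Along such a path, the two items of each pair $h$-realize a common code, whose depth decreases strictly. At a label $\lambda$, the binding name is fresh for both items and for the current code, so both children realize the same value of the table. Hence the path has length less than $h'$, and its last two items $h'$-match. It is not separating.

(2) Otherwise, apply Lemma 4.3 at $M$, with the bound $h'$. By Lemma 4.4, rename the resulting context into $M$, avoiding the names of $\alpha$, $\beta$ and $K$. The renamed path is separating at $M$, contrary to (1). ∎

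**Lemma 4.6 (Realization).** *For terms typed at $M$, with annotations as in Section 4.1, an evaluation under $\omega_M$ is an evaluation at $M$. If $\alpha$ is typed at $M$ and $\mathrm{code}_{\omega_M}\alpha=K$ has a derivation of height at most $h$, then $\alpha$ $h$-realizes $K$.*

*Proof.* By induction on the height.

Contractions are the same in both evaluations, and they preserve typing. Consider a test on $n$. It is a typed Boolean by Proposition 2.5. By induction, $(n,\circ)$ realizes its code $N$. By Lemma 4.5(2), all the items $(m,\circ)$ that realize $N$ are equal to it, so they all have the truth value of $n$. Hence $\omega_M(N)$ is this truth value, and the two evaluations take the same step.

Together with Lemma 4.1(1), this shows that the unfolding of $\alpha$ under $\omega_M$ is its unfolding at $M$. If the label is not $\lambda$, apply the induction hypothesis to the children.

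If the label is $\lambda$, let $z$ be as in the definition of realization. By Lemma 3.4(1), we may assume that the derivation uses this name. The oracle $\omega_M$ is itself one of the oracles $\omega'\sim_z\omega_M$. The corresponding premise says that the code of the child at $z$ is the value of the table at $\omega_M$. This child is typed at $M$, and the induction hypothesis applies. ∎

**Theorem 4.7 (Completeness and decidability).** *Let $\Gamma\vdash t:A$ and $\Gamma\vdash u:A$. Then $\Gamma\vdash t\equiv u:A$ if and only if*

$$\mathrm{code}_\omega(\bar t,\bar A)=\mathrm{code}_\omega(\bar u,\bar A)\quad\text{for every oracle }\omega\text{ satisfying }\Gamma.$$

*This condition is decidable from $\Gamma$, $t$, $u$ and $A$.*

*Proof.* Consider the following procedure with oracle $\omega$. It checks the constraints of $\Gamma$ from left to right, and accepts as soon as one fails. If none fails, it computes the two codes and accepts when they are equal.

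By Theorem 3.8, applied to the prefixes of $\Gamma$, the procedure halts for every $\omega$. By König's lemma, the tree of its possible runs is finite. Exploring this tree decides the condition. By Lemma 3.4(2) and compactness, one number $h$ bounds the heights of the two derivations and the depths of the two codes, for all oracles satisfying $\Gamma$.

The condition is necessary by Theorem 3.8. Suppose that it holds and that $\Gamma\nvdash t\equiv u:A$. By Lemma 2.2, the items $\alpha=(\bar t,\bar A)$ and $\beta=(\bar u,\bar A)$ are unequal at some point containing $\Gamma$. Lemma 4.3 gives an $(h+1)$-separating path and a consistent context $\Delta$, which we may enlarge to contain $\Gamma$. Let $M\supseteq\Delta$ be given by Lemma 4.4. The path is separating at $M$, and its binding names are not declared in $\Gamma$.

The oracle $\omega_M$ satisfies $\Gamma$. Indeed, suppose that it satisfies the constraints preceding $b=\epsilon$. Then $(\bar b,\mathbb B)$ has a code by Theorem 3.8. By Lemma 4.6, this code is the truth value of $b$ at $M$, which is $\epsilon$.

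So $\alpha$ and $\beta$ have a common code $K$ under $\omega_M$, whose free names are declared in $\Gamma$. By Lemma 4.6, both $h$-realize $K$. This contradicts Lemma 4.5(1). ∎

## 5. Application to commuting cuts

### 5.1. Disjunction

For $A,B:U_i$, define

$$A\vee B=\Sigma x{:}\mathbb B.\ \delta(x,A,B),\qquad\mathit{inl}(a)=\langle\mathsf t,a\rangle,\qquad\mathit{inr}(b)=\langle\mathsf f,b\rangle,$$

$$\delta_\vee(t,[x]u,[y]v)=\delta(t.1,\ (t.2/x)u,\ (t.2/y)v).$$

**Proposition 5.1 (Commutation).** *These terms satisfy the introduction, dependent elimination and computation rules of disjunction, with elimination into every universe. They also satisfy (1) and (2).*

*Proof.* Split on $t.1$. Under $t.1=\mathsf t$, we have $t.2:A$ and, by extensionality, $t\equiv\mathit{inl}(t.2)$. The term $\delta_\vee(t,[x]u,[y]v)$ is then equal to $(t.2/x)u$ and has the required type. Both sides of (1) are equal to $((t.2/x)u/z)w$, and both sides of (2) are equal to $t$. The other case is symmetric. ∎

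The introduction rule used for commuting cuts in [DD25] becomes a pair:

$$\mathit{inlr}(t,[x]u,[y]v)=\langle t.1,\ \delta_\vee(t,[x]u,[y]v)\rangle.$$

Each rule of the in-left-right-calculus of [DD25] whose left-hand side is an elimination of the disjunction is then a derivable equation. One splits on the first components of the analysed proofs, and in each case both sides compute to the same term. Prawitz's commutations of $\delta_\vee$ are instances of (1). The conversion decided by Theorem 4.7 thus contains both families, in both directions.

### 5.2. Proof checking

**Corollary 5.2 (Implicit conversion).** *Consider typing derivations in which each premise $\Gamma\vdash t\equiv u:A$ is given without a proof, accompanied only by typing derivations of $t$ and $u$. Their correctness is decidable.*

*Proof.* Check the derivation from the leaves to the root, and decide each omitted premise by Theorem 4.7. ∎

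**Corollary 5.3 (Strengthening).** *If $\Gamma\vdash t:A$, $\Gamma\vdash u:A$ and $\Gamma,x:B\vdash t\equiv u:A$, then $\Gamma\vdash t\equiv u:A$.*

*Proof.* The condition of Theorem 4.7 is the same for the two contexts. ∎

**Remark 5.4.** The commutations of [DD25] for the elimination of $\bot$ cannot all be added. Two of them reduce the same proof to a left and to a right injection. As equations, they give $\mathsf t\equiv\mathsf f$ in every context that proves $\bot$, and a well-known argument then yields undecidability.

Let $H:\mathbb N\to\mathbb B$ express that a given machine halts within $n$ steps, and take the context $g:\Pi n{:}\mathbb N.\ \delta(H\,n,\bot,\top)$. If the machine halts, this context proves $\bot$, hence $\mathsf t\equiv\mathsf f$. If it does not, the context has a set-theoretic environment, so this equation is not derivable.

## 6. Conclusion

The full equational theory of disjunction is compatible with decidable conversion in Martin-Löf's type theory, including case analyses that compute types. The proof separates two tasks. Termination is established for an untyped evaluator, under every oracle. Completeness is established in an existentially closed point, where each argument needed to distinguish two functions is already present as a variable.

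Our theorem concerns the formulation in which contexts record the outcome of tests. We have not proved that it is conservative over the formulation that has only equations (1) and (2) and no constraints. Impredicative universes are not treated either: they would require new versions of Definition 3.5 and of the model in Appendix A.

## Appendix A. Omitted proof in Section 2.2

We prove Proposition 2.3. As for the usual set-theoretic model, we assume Grothendieck universes $\mathcal U_0\in\mathcal U_1\in\cdots$, with $\mathbb N\in\mathcal U_0$. Fix a point $P$ and a choice function $\mathrm{ch}$ on their non-empty elements. Typing and equality of terms below are taken at $P$.

A *certificate of level $i$* over a type $A$ is a pair of a *tag* in $\mathcal U_0$ and a *family* $F$. The family assigns to each term $a:A$ a non-empty set $F(a)\in\mathcal U_i$, the same set for equal terms. Equivalent types have the same certificates.

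Let $\gamma$ map variables to terms, and let $\rho$ map variables to sets. We define a partial interpretation $t^{\gamma\rho}$ by recursion on $t$. We write $F_A$ for the family of $A^{\gamma\rho}$. An *argument* for $A$ is a pair $(a,e)$ with $a:\gamma A$ and $e\in F_A(a)$. We write $F_B^{a,e}$ for the family of $B$ when $\gamma$ and $\rho$ are extended by $x\mapsto a$ and $x\mapsto e$.

**Terms.**

- $x^{\gamma\rho}=\rho(x)$.
- $(\lambda x{:}A.t)^{\gamma\rho}$ maps each argument $(a,e)$ for $A$ to the interpretation of $t$ under the extended maps.
- $(t\,u)^{\gamma\rho}=t^{\gamma\rho}(\gamma u,u^{\gamma\rho})$. Pairs and projections are interpreted by pairs and projections.
- $\delta(b,t_{\mathsf t},t_{\mathsf f})^{\gamma\rho}=t_\epsilon^{\gamma\rho}$, where $\epsilon$ is the truth value of $\gamma b$.

**Type formers.** The tag of $Qx{:}A.B$ consists of $Q$, the $\simeq$-class of $\gamma A$, and the function that sends each $a:\gamma A$ to the $\simeq$-class of $(a/x)\gamma B$.

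- For $\Pi$, the set $F(f)$ consists of the functions $\varphi$ on arguments such that $\varphi(a,e)\in F_B^{a,e}(f\,a)$, and $\varphi(a,e)=\varphi(a',e)$ whenever $a\equiv a'$. It is non-empty, as $\mathrm{ch}$ provides such a function.
- For $\Sigma$, the set $F(p)$ consists of the pairs $(e,e')$ with $e\in F_A(p.1)$ and $e'\in F_B^{p.1,e}(p.2)$.

**Constants.** The constants $U_i,\top,\bot,\mathbb B,\mathbb N$ have their own symbol as tag.

- The family of $U_i$ sends $X$ to the set of certificates of level $i$ over $X$.
- The families of $\top$, $\bot$ and $\mathbb B$ are constantly $\{*\}$. The terms $\star,\mathsf t,\mathsf f$ denote $*$.
- The family of $\mathbb N$ is the least one such that $F(a)$ contains $*$, contains $0$ if $a\equiv0$, and contains $([a'],e)$ if $a\equiv S\,a'$ and $e\in F(a')$. Here $[a']$ is the class of $a'$. The term $0$ denotes $0$, and $S$ maps $(a,e)$ to $([a],e)$.
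- $I_i$ maps the successive arguments $(X,c)$, $(a,e)$, $(b,e')$ to a certificate whose tag is the symbol $I$ together with the truth value of "$a\equiv b:X$". Its set $F(p)$ contains $*$. It also contains an element $r$ if $a\equiv b$, $e=e'$ and $p\equiv\mathsf{refl}$. The term $\mathsf{refl}$ denotes $r$.
- The eliminators $R$ and $J$ are defined by recursion on the second component of their last argument, following (3). When that component is $*$, they return $\mathrm{ch}$ of the set in which the result must lie. The constant $E_i$ always returns $\mathrm{ch}$ of that set.

These constants belong to the families of their types. In the case $r$ for $J$, the conditions $a\equiv b$, $e=e'$ and $p\equiv\mathsf{refl}$ identify the set required for the result with the set containing the interpretation of $d$. Equal terms give equal results, because $\mathrm{ch}$ depends only on the set.

An induction on $t$ shows that, whenever $u^{\gamma\rho}$ is defined, $((u/x)t)^{\gamma\rho}$ is the interpretation of $t$ under the maps extended by $\gamma u$ and $u^{\gamma\rho}$.

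Call $(\gamma,\gamma',\rho)$ *valid* for $\Gamma$ if $\gamma$ and $\gamma'$ are equal substitutions from $\Gamma$ into $P$ and, for each declaration $x:A$, the interpretations $A^{\gamma\rho}=A^{\gamma'\rho}$ are a certificate over $\gamma A$ with $\rho(x)\in F_A(\gamma x)$.

**Claim.** *If $\Gamma\vdash t\equiv u:A$ and $(\gamma,\gamma',\rho)$ is valid, then $A^{\gamma\rho}=A^{\gamma'\rho}$ is a certificate over $\gamma A$, and $t^{\gamma\rho}=u^{\gamma'\rho}\in F_A(\gamma t)$. The same holds for typing, with $u=t$.*

The proof is by induction on the derivation.

- The typing and compatibility rules follow from the definitions and the substitution property. Tags are unchanged when terms are replaced with equal terms, by functionality.
- Conversion holds because equal types have the same interpretation. Cumulativity holds because a certificate of level $i$ has level $i+1$.
- The contractions hold by the substitution property and the definitions of the eliminators.
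- Extensionality holds because functions and pairs of sets are extensional, and $\{*\}$ is a singleton.
- An equation given by a constraint holds because both sides denote $*$. In the rules for $\delta$, the premise forces $\gamma b$ and $\gamma'b$ to have the truth value $\epsilon$, so the interpretation selects $t_\epsilon$.
- For split, $\gamma b$ and $\gamma'b$ have a common truth value at $P$. The triple is therefore valid for one of the two branches.
- For absurd, there is no valid triple, since $P$ is consistent.

Now suppose that $A\simeq A'$, by a non-empty chain of equations. Choose a context $\Gamma\subseteq P$ that proves the whole chain. Let $\gamma=\gamma'$ be the identity. Since all the sets in a family are non-empty, the claim lets us choose $\rho$ one declaration at a time so that the triple is valid. By the claim, $A$ and $A'$ have the same certificate, and in particular the same tag. The three items of Proposition 2.3 are read off from the tags. ∎
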